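\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Poi}{\mathrm{Poisson}}

\title{\bf Minimax Sequential Designs for Discovering Features\\ Shared Within and Across Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical feature and species models, such as the hierarchical Indian buffet process (HIBP), predict how much remains to be found in each of several groups. A principal use of these predictions is to decide where to sample. We study the problem of drawing $n$ individuals sequentially from $J$ unknown groups so as to see as many distinct features as possible. Bubeck, Ernst and Garivier gave an asymptotically optimal policy for groups with nothing in common, and left the case of overlapping groups open. We settle this case and determine the optimal rate. Without a prior, and with no restriction on how features are shared, one policy finds a fraction $1-O(1/\log(2+D/J))$ of the expected number $D$ found by a prophet who sees all the data in advance, and no policy improves on this order. The result holds for species sampling, where the minimax regret is of exact order $n/\log(2+n/J)$, and for independent features in the range $D\le n$. It extends to arbitrarily dependent features when each individual has boundedly many. In particular, the same policy is asymptotically optimal under every generalized HIBP with infinitely many features, with no posterior computation. We also show that once features are shared, every rule that ignores the total budget can lose a constant fraction of the discoveries.
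\end{abstract}

\section{Introduction}
The hierarchical Dirichlet process \cite{HDP} and the hierarchical Indian buffet process (HIBP) \cite{TJ} describe groups of individuals, or customers, that draw on a common pool of species or features. James, Lee and Pandey \cite{JLP} obtained the marginal and posterior structure of generalized HIBP, and explicit prediction rules in the Poisson case. Their results give the law of the number of distinct features displayed by $M_1,\ldots,M_J$ customers from $J$ groups. In many applications these sample sizes are ours to choose. One must decide which ancestries to sequence in order to find new variants, which tissues to assay in order to find new cell types, or which sites to survey in order to find new species. See \cite{Camerlenghi,Masoero,RVZ} for such design questions.

In this work we determine how well this choice can be made when the groups are unknown. The sequential problem was formulated by Bubeck, Ernst and Garivier \cite{BEG11,BEG13}. Their Good-UCB policy has regret of order at most $\sqrt{Jn\log n}$ after $n$ draws, provided the groups have disjoint supports. They ask in \cite[Section 7]{BEG11} what happens without that assumption, and what the optimal rates are. Disjointness excludes exactly the sharing that hierarchical models are built to describe.

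Several procedures have since been proposed for overlapping groups. Battiston, Favaro and Teh \cite{BFT} and Camerlenghi et al.\ \cite{Camerlenghi} use Thompson sampling under a hierarchical Pitman--Yor prior, and Dumitrascu, Feng and Engelhardt \cite{GTTS} combine Thompson sampling with Good--Toulmin estimates. Raghunathan, Valiant and Zou \cite{RVZ} prove that counts from several populations can be extrapolated by a logarithmic factor, and use extrapolation to design cohorts. The support for these designs is empirical. General methods for submodular maximization \cite{GK,SG} aim at a fraction $1-1/e$ of the optimum. To our knowledge, no policy was known to be asymptotically optimal under arbitrary sharing.

We find that sharing changes both the method and the rate. Sampling the group with the best chance of an immediate discovery is no longer asymptotically optimal, even when these chances are known. One should instead regard the current sample as a small copy of the final one, and sample the group whose features the \emph{final} sample is most likely to miss. For species, this yields regret of order $n/\log(2+n/J)$. The order cannot be improved for any $J\ge2$, so the regret for two overlapping groups already exceeds every power $n^{1-\epsilon}$.

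We write $[n]=\{1,\ldots,n\}$, $x_+=\max(x,0)$, and $|x|=\sum_jx_j$ for a nonnegative vector. The letters $c,C$ denote positive universal constants which may change from line to line.

\subsection{Outline and contributions}
Section 2 defines the populations and the benchmark. It shows that a known HIBP prior leads to a myopic design, and that myopic designs fail in general. Section 3 states the matching upper and lower bounds. Section 4 describes the policy, and Section 5 the multivariate Poisson Indian buffet process behind the lower bound. Proofs are in the Appendix.

We build on several known ideas. The policy is a Frank--Wolfe scheme \cite{FW}, as used for bandits in \cite{AD,BP}, with lazily updated indices as in \cite{Minoux}. Its gradients are estimated by Good--Toulmin extrapolation \cite{GT}, whose smoothing and limits are studied in \cite{ET,OSW,PW}. We construct a smoothing that preserves concavity and has a relative error bound. To control the bias caused by adaptive sampling we add Laplace noise \cite{DMNS}, following the use of differential privacy in \cite{Dwork,NR}. The lower bound uses moment matching and Chebyshev polynomials as in \cite{VV,WY}, arranged so that two groups look interchangeable although only one of them should be sampled.

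\section{Feature populations and sequential designs}
A \emph{population} consists of countably many features, with distinct labels $Y_l\in[0,1]$, and for each $j\in[J]$ a distribution on finite sets of features. Customer $i$ of group $j$ displays a set $Z^{(i)}_j$ with this distribution, independently over $i$ and $j$. Put $p_{j,l}=\Prob(Y_l\in Z^{(1)}_j)$. We consider two classes.
\begin{enumerate}
\item In the class $\cI$, a customer displays different features independently, with $p_{j,l}<1$ and $\sum_lp_{j,l}<\infty$. Here we set $\sigma_{j,l}=-\log(1-p_{j,l})$ and $K=1$.
\item In the class $\cB_K$, a customer displays at most $K$ features, with arbitrary dependence. Here we set $\sigma_{j,l}=p_{j,l}$. Species sampling is the case $\cB_1$, where an empty set represents a draw of no interest, as in \cite{BEG13}.
\end{enumerate}
No relation is assumed between the probabilities of a feature in different groups.

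For an allocation $\bM=(M_j,j\in[J])$, let $\varphi(\bM)$ be the number of distinct features displayed by the first $M_j$ customers of each group. A \emph{policy} $\Pi$ with budget $n$ draws at most $n$ customers. It chooses each group on the basis of earlier observations and its own randomization. If it ends with allocation $\bM^\Pi$, it finds $\varphi_\Pi=\varphi(\bM^\Pi)$ features. Our benchmark is
\[
D_n=\E\Big[\max_{|\bM|\le n}\varphi(\bM)\Big],
\]
the value of a prophet who sees every customer before choosing the allocation. It is at least the value of any policy, including one that knows the population.

\subsection{Properties}
For $x\in[0,\infty)^J$ write $\langle x,\sigma_l\rangle=\sum_jx_j\sigma_{j,l}$, and define
\[
F(x)=\sum_l\big(1-e^{-\langle x,\sigma_l\rangle}\big),\qquad F^*_n=\max_{|x|\le n}F(x).
\]
The function $F$ is concave and nondecreasing, with $F(0)=0$. Since also $\min(1,u)\le2(1-e^{-u})$,
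\begin{equation}\label{basic}
F(\theta x)\ge\theta F(x)\quad(0\le\theta\le1),\qquad
\sum_l\min\{1,\langle x,\sigma_l\rangle\}\le2F^*_n\quad(|x|\le n).
\end{equation}
Given $\delta\in(0,1]$, let $\bM^+$ be obtained by rounding each $M_j$ up to a multiple of $\lceil\delta n/J\rceil$. Then $|\bM^+|\le|\bM|+\delta n$. The next result shows that foresight is worth little.

\begin{prop}\label{prophet}
Let $\delta\in(0,1]$.
\begin{enumerate}
\item Let $X(\bM)$ be random and nondecreasing in $\bM$, and let $\bar X(\bM)\ge0$ be nonrandom. If $\E e^{\delta X(\bM)}\le\exp\{J+(e^\delta-1)\bar X(\bM)\}$ for all $\bM$, then
\[
\E\max_{|\bM|\le n}\big[X(\bM)-(1+\delta)\bar X(\bM^+)\big]_+\le5J/\delta^2 .
\]
\item In both classes $\E\varphi(\bM)\ge F(\bM)$, and item 1 applies to $X=\varphi/K$ and $\bar X=F/K$. Consequently
\begin{equation}\label{foresight}
\E\Big[\max_{|\bM|\le n}\varphi(\bM)-F^*_n\Big]_+\le3\delta F^*_n+5KJ/\delta^2 .
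\end{equation}
\end{enumerate}
\end{prop}

\subsection{Designs under a known HIBP prior}
In the generalized HIBP of \cite{JLP}, one draws completely random measures $B_0=\sum_l\lambda_l\delta_{Y_l}\sim\mathrm{CRM}(\tau_0,F_0)$ and $\mu_j|B_0\sim\mathrm{CRM}(\rho_j,B_0)$. A jump of $\mu_j$ of size $s$ gives each customer of group $j$ an independent score, which is nonzero with probability $\pi_j(s)$. A customer displays $Y_l$ when the sum of its scores at $Y_l$ is nonzero. Given $(\mu_j,j\in[J])$, different features are therefore displayed independently, whatever the slab distributions. Set
\[
\Psi_0(t)=\int(1-e^{-t\lambda})\tau_0(\lambda)\,d\lambda,\qquad
\Phi_j(M)=\int\big(1-[1-\pi_j(s)]^M\big)\rho_j(s)\,ds<\infty .
\]
For nonnegative scores, $\varphi(\bM)$ is marginally $\Poi(\Psi_0(\sum_j\Phi_j(M_j)))$, by \cite[Proposition 2.2 and Theorem 3.1]{JLP}. This determines the Bayes design.

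\begin{prop}\label{bayes}
Under a known generalized HIBP prior with nonnegative scores:
\begin{enumerate}
\item Every policy satisfies $\E\varphi_\Pi=\E\,\Psi_0\big(\sum_j\Phi_j(M^\Pi_j)\big)$.
\item The rule that always samples a group maximizing $\Phi_j(M_j+1)-\Phi_j(M_j)$ is Bayes optimal for every budget.
\end{enumerate}
\end{prop}

This design uses neither the data nor the budget, so it rests entirely on the prior. For general populations the budget cannot be ignored.

\begin{exam}\label{myopic}
Let $J=2$ and $m=20d$. Take $d$ features with $(\sigma_{1,l},\sigma_{2,l})=(6,20)/m$ and $d$ features with $(\sigma_{1,l},\sigma_{2,l})=(1,0)/m$, in either $\cI$ or $\cB_1$. Then $F(mx)=d\,f(x)$, where $f(x)=2-e^{-6x_1-20x_2}-e^{-x_1}$, and
\[
\nabla f(0,\tfrac1{20})=(1+6/e,\ 20/e),\qquad \nabla f(1,0)=(e^{-1}+6e^{-6},\ 20e^{-6}).
\]
By concavity, the unique maximizer of $F$ uses only group 2 at budget $d$, and only group 1 at budget $20d$.

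A rule that does not know when it will be stopped has allocations $mx\le mx'$ at these two times. By compactness, $f(x)+f(x')\le f(0,\frac1{20})+f(1,0)-c$. Proposition \ref{prophet}, with $\delta=d^{-1/4}$, bounds its expected discoveries by $d\,\E f(x)+o(d)$ and $d\,\E f(x')+o(d)$. Hence it loses a constant fraction at one of the two budgets, even if it knows the population. This applies to the greedy oracle, and to all forms of Good-UCB and Thompson sampling that do not use the total budget.
\end{exam}

\section{The optimal rate of discovery}
We now state the main results.

\begin{thm}\label{upper}
For each of the classes $\cI$ and $\cB_K$ there is a policy $\Pi^*$, depending only on the class, $n$ and $J$, such that for every population in the class
\[
\E\varphi_{\Pi^*}\ \ge\ \left(1-\frac{C}{\log\big(2+\min\{n,D_n/K\}/J\big)}\right)D_n .
\]
\end{thm}

In $\cB_K$ the minimum always equals $D_n/K$. Because the error is relative, the bound remains informative when $D_n$ grows like $n^\alpha$ or $\log n$, as it does under the usual nonparametric priors.

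\begin{thm}\label{lower}
Let $J\ge2$ and $C\le D\le n$. For each of the classes $\cI$ and $\cB_K$, and every policy $\Pi$ with budget $n$, there is a population in the class such that:
\begin{enumerate}
\item $cKD\le\max_{|\bM|\le n}\E\varphi(\bM)\le D_n\le KD$.
\item $\displaystyle\E\varphi_\Pi\le\Big(1-\frac{c}{\log(2+D/J)}\Big)\max_{|\bM|\le n}\E\varphi(\bM)$.
\end{enumerate}
In $\cI$ this remains true if each customer reveals independent $\Poi(\sigma_{j,l})$ counts, a feature being displayed when its count is positive.
\end{thm}

The upper bound holds against the prophet, and the lower bound against the best fixed allocation. The rate is therefore the same for every benchmark between the two.

\begin{cor}\label{cor}
The following statements hold.
\begin{enumerate}
\item For species sampling with $J\ge2$ and $n\ge C$,
\[
\frac{cn}{\log(2+n/J)}\ \le\ \inf_\Pi\,\sup_{\cB_1}\,\big(D_n-\E\varphi_\Pi\big)\ \le\ \frac{Cn}{\log(2+n/J)} .
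\]
\item For every fixed population in $\cI$ or $\cB_K$ with infinitely many features of positive probability, $\E\varphi_{\Pi^*}/D_n\to1$ as $n\to\infty$.
\item Under any prior on $\cI$ or $\cB_K$ for which $D_n$ has finite mean, Theorem \ref{upper} holds with $\E\varphi_{\Pi^*}$ and $D_n$ replaced by their prior means. Thus $\Pi^*$ is within the stated factor of the Bayes optimal policy, simultaneously for all such priors.
\end{enumerate}
\end{cor}

\begin{rem}
For independent features, $\E\varphi_{\Pi^*}$ and $D_n$ are polynomials in any finite collection of the $p_{j,l}$. Theorem \ref{upper} therefore extends by continuity to the case where some $p_{j,l}$ equal one. So it applies to almost every realization of every generalized HIBP, as well as to hierarchical Dirichlet and Pitman--Yor processes. The policy uses only presence and absence. It avoids the recovery of latent scores, which \cite[Section 4]{JLP} identifies as the obstacle to posterior computation.
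\end{rem}

\begin{rem}
For the class $\cI$ we do not claim sharpness when $D_n$ is much larger than $n$. Also, the tuning constants below are chosen to keep the proofs short, and are too large for practical use as they stand.
\end{rem}

\section{Description of the policy}
We begin with the motivation. Let $a(s)$ be the allocation after a fraction $s$ of the budget, and let $x(s)=a(s)/s$ be its enlargement to the full budget. Suppose that one always samples a group maximizing $\partial_jF(x(s))$. In continuous time, concavity gives
\[
\frac{d}{ds}\big[sF(x(s))\big]=F(x(s))+\big\langle\nabla F(x(s)),a'(s)-x(s)\big\rangle\ge F^*_n ,
\]
so that $a(1)$ is optimal. Here $\partial_jF(x(s))=\sum_l\sigma_{j,l}e^{-\langle a(s),\sigma_l\rangle/s}$. If $N\sim\Poi(\Lambda)$ then $\E(1-1/s)^N=e^{-\Lambda/s}$. One could therefore credit a group with the Good--Toulmin weight $(1-1/s)^N$ whenever it supplies a feature already seen $N$ times.

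These weights explode for small $s$. We replace them by weights of size $e^{O(k)}$, at the price of a relative error $e^{-cks}$. Integrating this error over $s$ gives a loss of order $1/k$, and the sampling noise allows $k$ to be of order $\log(D_n/J)$.

\subsection{Concave Good--Toulmin weights}
\begin{prop}\label{weights}
For every integer $k\ge1$ and $t\in(0,1]$ there is a continuous $w\ge0$ on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item For all $u\ge0$, $\int_0^\infty\min(u,y)\,|w(y)-e^{-y}|\,dy\le3e^{-kt}\min(1,u)$.
\item The function $\psi(u)=\int_0^\infty\min(u,y)w(y)\,dy$ is concave and nondecreasing, and
\[
|\psi(u)-(1-e^{-u})|\le3e^{-kt}\min(1,u).
\]
\item For each $s\in[t,2t]$ there is a sequence $h$ with $|h(i)|\le36^kt^{-1}(3/4)^i$, such that $\E h(N)=\psi'(\Lambda/s)$ whenever $N\sim\Poi(\Lambda)$.
\end{enumerate}
\end{prop}
The proof gives $w$ and $h$ explicitly in terms of Laguerre polynomials.

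\subsection{Independent features}
We define a policy $\Pi(k,n)$ for the class $\cI$. Set
\[
R=k^2,\qquad Q=k^3J,\qquad m=\lfloor n/(RQ)\rfloor,\qquad H=36^kR .
\]
For $r\in[R]$ let $s_r=r/R$ and $t_r=2^{\lfloor\log_2r\rfloor}/R$. Let $w_r,\psi_r,h_r$ be given by Proposition \ref{weights} with $(t,s)=(t_r,s_r)$, so that $|h_r(i)|\le H(3/4)^i$.

The policy makes a sequence of visits, arranged in $R$ rounds. A visit of \emph{size} $v$ draws $vm$ new customers from one group. Let $N_{b,l}$ be the number of customers displaying $Y_l$ in the first $b$ visits, counting all groups and rounds. If visit $b$ belongs to round $r$, put
\[
U_{b,l}=(7/8)^{N_{b-1,l}}\,\mathbb{I}_{\{N_{b,l}>N_{b-1,l}\}},\qquad
X_{b,l}=\sum_{i=N_{b-1,l}}^{N_{b,l}-1}h_r(i)+\frac{U_{b,l}}k .
\]
The \emph{reward} of the visit is $S_b=\sum_lX_{b,l}+H^3\xi_b$, where the $\xi_b$ are independent with density $e^{-|\xi|}/2$. Each round proceeds as follows.
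\begin{enumerate}
\item The $i$th visit to a given group within the round has size $i^2$. The \emph{index} of a group is the reward of its latest visit divided by the size of that visit.
\item Visit every group once.
\item Then repeatedly visit the group with the largest index, breaking ties by group number.
\item End the round when the next visit would make the total size in the round exceed $Q$.
\end{enumerate}
The noise prevents the choice of visits from depending much on any one feature. The small bonus $U_{b,l}/k$ absorbs the dependence that remains.

\subsection{Species and dependent features via the Poisson case}
For the class $\cB_K$, the policy $\Pi(k,n)$ is defined by a reduction. Put $\gamma=1/(kK)$, $n_1=\lfloor(1-1/k)n\rfloor$ and $n_2=\lfloor(1-2/k)n\rfloor$.
\begin{enumerate}
\item Retain each feature independently with probability $\gamma$, tossing its coin when it is first seen. A customer with exactly one retained feature has that feature as its \emph{mark}. Other customers have no mark.
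\item A \emph{virtual customer} of group $j$ consists of a $\Poi(1)$ number of new customers of that group, and displays their marks.
\item Run the policy for $\cI$, with budget $n_2$, on virtual customers. Stop early if $n_1$ real customers have been drawn.
\item If the real allocation is now $\bM$, complete it to $\bM^+$, with $\delta=1/k$.
\end{enumerate}

\begin{prop}\label{fixedk}
There are universal constants $k_0,C_0\ge1$ such that, in both classes, whenever $k\ge k_0$ and $n\ge Je^{C_0k}$,
\[
\E\varphi_{\Pi(k,n)}\ge(1-C_0/k)F^*_n-KJe^{C_0k}.
\]
\end{prop}

\subsection{Choosing $k$}
The best $k$ depends on the unknown $F^*_n$. Fix a sufficiently large universal integer $k_1\ge k_0$, and call $k=2^ik_1$, $i\ge0$, a \emph{candidate} if $n\ge Je^{4C_0k}$. The policy $\Pi^*$ is as follows. Each run uses new customers and ignores earlier runs.
\begin{enumerate}
\item Take the candidates in decreasing order. For each, make a pilot run of $\Pi(k,\lfloor n/k\rfloor)$.
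\item Accept the first $k$ whose pilot finds at least $KJe^{2C_0k}$ features. Then run $\Pi(k,\lfloor(1-2/k)n\rfloor)$ and stop.
\item If no candidate is accepted, spend the remaining budget arbitrarily.
\end{enumerate}
The pilots up to and including that for $k$ use at most $2n/k$ customers, so the budget is respected.

\section{A multivariate Poisson IBP for the lower bound}
The hard populations are drawn from a bivariate Poisson Indian buffet process in the sense of \cite[Section 5]{James}. Its L\'evy measure favours one of two groups, but this cannot be detected until a fraction of order $1/k$ of the budget has been spent.

\begin{prop}\label{hard}
For each integer $k\ge2$ there is a measure $\nu$ on $(0,10k^2]^2$ with the following properties.
\begin{enumerate}
\item It has at most $k+1$ atoms and total mass less than $3$. Moreover $\int u\,\nu(du,dv)=\int v\,\nu(du,dv)=:\bar c\le15$.
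\item Its Laplace exponent $f(x)=\int(1-e^{-x_1u-x_2v})\,\nu(du,dv)$ satisfies
\[
\partial_1f(1,0)-\partial_2f(1,0)\ge\tfrac1{10},\qquad f(1,0)-\partial_1f(1,0)\ge\tfrac12 .
\]
\item Let the features be the points of a Poisson process with mean measure $d\cdot\nu$, where $d>0$, with independent uniform labels. Let the feature $(u,v)$ occur in continuous time according to independent Poisson processes, of rate $u$ in one group and $v$ in the other. Record all labelled occurrences up to a time $\theta\le1/(700k)$. Then interchanging the groups changes the law of the record by at most $4de^{-2k}$ in total variation.
\end{enumerate}
\end{prop}

By item 2, the whole budget should go to the first group, and each customer taken from the second carries a definite cost. By item 3, this cost cannot be avoided. Theorem \ref{lower} follows by using independent copies for many pairs of groups.

\appendix
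\renewcommand\thesubsection{\thesection.\Roman{subsection}}
\section{Proofs and discussions}

\subsection{Results in Section 2}
\paragraph{Proposition \ref{prophet}.}
If $|\bM|\le n$, then $\bM^+/\lceil\delta n/J\rceil$ is a nonnegative integer vector with sum at most $J+J/\delta$. There are at most $(e(2+1/\delta))^J\le e^{3J/\delta}$ such vectors. Let $V$ be the maximum of $X(\bM^+)-(1+\delta)\bar X(\bM^+)$. Since $e^\delta-1\le\delta(1+\delta)$, we have $\E e^{\delta V}\le e^{4J/\delta}$. Jensen's inequality gives
\[
\E V_+\le\delta^{-1}\log(1+e^{4J/\delta})\le5J/\delta^2 .
\]
As $X(\bM)\le X(\bM^+)$, item 1 follows.

In $\cI$, the variable $\varphi(\bM)$ is a sum of independent indicators with mean $F(\bM)$, which gives the hypothesis of item 1. In $\cB_K$, for $p\in[0,1]$,
\[
0\le e^{-Mp}-(1-p)^M\le Me^{-(M-1)p}p^2/2\le p/2 .
\]
Summing over groups and features gives $F(\bM)\le\E\varphi(\bM)\le F(\bM)+KJ/2$.

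We now use the self-bounding inequality \cite[Theorem 6.12]{BLM}. Let $V\ge0$ be a function of independent variables, and let $V_i$ not depend on the $i$th. If $0\le V-V_i\le1$ and $\sum_i(V-V_i)\le V$, then $\log\E e^{\delta V}\le(e^\delta-1)\E V$. This applies to $V=\varphi(\bM)/K$, with $V_i$ obtained by deleting one customer. As $(e^\delta-1)/2\le1$, the hypothesis of item 1 holds again. Finally, $(1+\delta)F(\bM^+)\le(1+\delta)^2F^*_n\le(1+3\delta)F^*_n$ by \eqref{basic}, which gives \eqref{foresight}. \qed

\paragraph{Proposition \ref{bayes}.}
The atoms of $B_0$, marked with the scores of all customers, form a Poisson process. Let $\mathbf e_j$ be the $j$th unit vector. Whether the policy passes through $\bM$ and then chooses $j$ depends only on its randomization and on the points displayed within $\bM$. The increment $\varphi(\bM+\mathbf e_j)-\varphi(\bM)$ counts points in a disjoint region, so it is independent of that event. Replacing each increment by its mean and telescoping proves item 1. The increments $\Phi_j(M+1)-\Phi_j(M)=\int\pi_j(1-\pi_j)^M\rho_j$ are nonincreasing in $M$. The greedy rule therefore selects the $n$ largest, and maximizes $\sum_j\Phi_j(M_j)$. Since $\Psi_0$ is nondecreasing, item 2 follows. \qed

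\subsection{Proof of Proposition \ref{weights}}
Let $L_i(x)=\sum_{q\le i}\binom iq(-x)^q/q!$ be the Laguerre polynomials. They are orthonormal for $e^{-x}dx$ on $(0,\infty)$, and satisfy
\[
xL_i=(2i+1)L_i-(i+1)L_{i+1}-iL_{i-1},\qquad\sum_iz^iL_i(x)=\frac{e^{-xz/(1-z)}}{1-z}.
\]
For a geometrically decaying sequence $a$, set $g_a(y)=e^{-ty/2}\sum_ia_iL_i(ty)$. Then
\begin{equation}\label{forms}
\int_0^\infty g_a^2\,dy=t^{-1}\sum_ia_i^2,\qquad\int_0^\infty y\,g_a^2\,dy=t^{-2}\sum_i(i+1)(a_{i+1}-a_i)^2 .
\end{equation}
Take $z=(1-t)/(1+t)\le e^{-2t}$ and $a_i=(1-z)z^i$. Then $g_a(y)=e^{-y/2}$, and both integrals equal one. Write $a=b+c$, where
\[
b_i=(1-z)(z^i-z^k)_+,\qquad c_i=(1-z)z^{\max(i,k)},
\]
and define $w=g_b^2$. By termwise comparison with $a$, both forms in \eqref{forms} are at most one at $b$. Summing geometric series shows that at $c$ both are equal to
\[
z^{2k}\big(1+k(1-z)^2/t\big)\le e^{-4kt}(1+4kt)\le2e^{-2kt}.
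\]
Now $e^{-y}-w=g_c(g_a+g_b)$. By Cauchy--Schwarz, both $\int|w-e^{-y}|\,dy$ and $\int y|w-e^{-y}|\,dy$ are at most $3e^{-kt}$. This proves item 1. Item 2 follows from $\int\min(u,y)e^{-y}dy=1-e^{-u}$.

For item 3, write $P=\sum_{i<k}b_iL_i=\sum_q\alpha_qx^q/q!$ and $P^2=\sum_{q<2k}\beta_qx^q/q!$. Since $\sum_ib_i\le1$, we have $\sum_q2^q|\alpha_q|\le\sum_{i<k}b_i3^i\le3^k$. Since $\beta_q=\sum_i\binom qi\alpha_i\alpha_{q-i}$, it follows that $\sum_q|\beta_q|\le9^k$. For $N\sim\Poi(\Lambda)$,
\[
\psi'(\Lambda/t)=t^{-1}\int_\Lambda^\infty e^{-x}P(x)^2dx=t^{-1}\sum_q\beta_q\Prob(N\le q)=\E\tilde h(N),
\]
where $\tilde h(i)=t^{-1}\sum_{q\ge i}\beta_q$. This sequence vanishes for $i\ge2k$, so $|\tilde h(i)|\le36^kt^{-1}2^{-i}$. Let $h(i)$ be the mean of $\tilde h$ under the $\mathrm{Binomial}(i,t/s)$ distribution. Poisson thinning gives $\E h(N)=\psi'(\Lambda/s)$, and
\[
|h(i)|\le36^kt^{-1}(1-t/(2s))^i\le36^kt^{-1}(3/4)^i .
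\]
This proves item 3. \qed

\subsection{Proof of Proposition \ref{fixedk} for independent features}
We take $k$ large, and $C_0$ large enough that $m\ge H^2$. Represent the data by independent variables $\mathscr P^{(i)}_{j,l}\sim\Poi(\sigma_{j,l})$, with $Y_l\in Z^{(i)}_j$ exactly when $\mathscr P^{(i)}_{j,l}>0$. Let $\mathscr P_l$ be the array belonging to feature $l$. Append empty visits, whose rewards are pure noise, so that there are exactly $T=RQ$ visits.

Let $a_b$ be the allocation after visit $b$, and let $\cF_b$ be generated by $S_1,\ldots,S_b$. The groups, sizes and rounds of the first $b$ visits are $\cF_{b-1}$-measurable. Define
\[
W_r(a)=s_r\sum_l\psi_r\big(\langle a,\sigma_l\rangle/s_r\big).
\]
For a visit $b$ in round $r$, write $\Delta_b=W_r(a_b)-W_r(a_{b-1})=\sum_l\Delta_{b,l}$, where $\Delta_{b,l}\ge0$ is the contribution of feature $l$. Directly from the definitions,
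\begin{equation}\label{sens}
|X_{b,l}|\le5HU_{b,l},\qquad\sum_bU_{b,l}\le8\,\mathbb{I}_{\{N_{T,l}>0\}} .
\end{equation}

\paragraph{Step 1: a fixed sequence of visits.}
Let $\E^0$ denote expectation when the visits are prescribed in advance, and put $\bar U_{b,l}=\E^0U_{b,l}$. We claim that
\begin{equation}\label{frozen}
\big|\E^0X_{b,l}-\Delta_{b,l}-\bar U_{b,l}/k\big|\le CH\bar U_{b,l}/m .
\end{equation}
Fix $l$ and any union of visits, in which customer $i$ displays $Y_l$ with probability $p_i$. Let $N$ be the number of these customers displaying $Y_l$, let $\tilde N\ge N$ be the sum of their Poisson variables, and let $\lambda=\sum_ip_i$. Every visit has at least $m$ customers, so $p_i\le\lambda/m$. The Poisson variable of customer $i$ exceeds one with probability at most $p_i^2$. A union bound gives
\begin{equation}\label{collision}
\E^0\big[(3/4)^N;N\ne\tilde N\big]\le\Big(\sum_ip_i^2\Big)\prod_i(1-p_i/4)\le\frac{\lambda^2e^{-\lambda/8}}m\,\E^0(7/8)^N .
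\end{equation}
Here we used $3/4\le1-p/4\le e^{-p/8}(1-p/8)$.

Now let $N,\tilde N$ refer to the visits before $b$, and $N',\tilde N'$ to visit $b$. These two pairs are independent, and $\bar U_{b,l}=\E^0(7/8)^N\,\Prob^0(N'>0)$. Put $\bar h(q)=\sum_{i<q}h_r(i)$. The mean of $\bar h$ under $\Poi(\Lambda)$ has derivative $\psi_r'(\Lambda/s_r)$ in $\Lambda$, so
\[
\E^0\big[\bar h(\tilde N+\tilde N')-\bar h(\tilde N)\big]=\Delta_{b,l}.
\]
The variable inside this expectation differs from $\bar h(N+N')-\bar h(N)$ by at most
\[
8H(3/4)^N\,\mathbb{I}_{\{N\ne\tilde N,\,N'>0\}}+4H(3/4)^{N+N'}\,\mathbb{I}_{\{N'\ne\tilde N'\}} .
\]
Apply \eqref{collision} to $N$ in the first term, using $\lambda^2e^{-\lambda/8}\le C$. Apply it to $N'$ in the second, using $\lambda^2e^{-\lambda/8}\le C(1-e^{-\lambda})\le C\,\Prob^0(N'>0)$. This proves \eqref{frozen}.

\paragraph{Step 2: the effect of adaptivity.}
Given all the arrays, the density of $(S_1,\ldots,S_b)$ at $(y_1,\ldots,y_b)$ is
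\[
\prod_{i\le b}\frac1{2H^3}\exp\Big(-H^{-3}\Big|y_i-\sum_lX_{i,l}\Big|\Big),
\]
where the visits are those dictated by $y$. Hold $y$ fixed and change $\mathscr P_l$. Only the terms $X_{i,l}$ change, and by \eqref{sens} the log density changes by at most $\kappa=80/H^2$. By Bayes' rule, the conditional law of $\mathscr P_l$, given $\cF_b$ and all other arrays, has density between $e^{-\kappa}$ and $e^\kappa$ with respect to its unconditional law.

From now on $\bar U_{b,l}$ is evaluated at the visits actually made, and $\bar U_b=\sum_l\bar U_{b,l}$. The density bound and \eqref{sens} give
\begin{equation}\label{transfer}
\E F(a_T)\le e^\kappa\,\E\varphi_\Pi,\qquad\E\sum_b\bar U_b\le e^\kappa\,\E\sum_{b,l}U_{b,l}\le16\,\E\varphi_\Pi .
\end{equation}
Let $\E'$ denote expectation given $\cF_{b-1}$ and all arrays other than $\mathscr P_l$. The density bound, \eqref{sens} and \eqref{frozen} give
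\begin{equation}\label{moments}
\big|\E'X_{b,l}-\Delta_{b,l}-\bar U_{b,l}/k\big|\le C\bar U_{b,l}/H,\qquad\E'X_{b,l}^2\le CH^2\bar U_{b,l}.
\end{equation}
Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, and $H\ge Ck$ for large $k$,
\[
\E'e^{-X_{b,l}/H^3}\le1-H^{-3}\big[\Delta_{b,l}+(1/k-C/H)\bar U_{b,l}\big]\le e^{-\Delta_{b,l}/H^3}.
\]
Apply this successively to finitely many features, and then use Fatou's lemma. We obtain $\E[\exp\{(\Delta_b-\sum_lX_{b,l})/H^3\}\,|\,\cF_{b-1}]\le1$. As $x_+\le e^x$ and $\E|\xi_b|=1$, this proves the first of the inequalities
\begin{equation}\label{noise}
\E\big[(\Delta_b-S_b)_+\,\big|\,\cF_{b-1}\big]\le2H^3,\qquad
\E\big[(S_b-\Delta_b)_+\,\big|\,\cF_{b-1}\big]\le2H^3+2\bar U_b/k .
\end{equation}
The second follows from the first, because $\E[S_b-\Delta_b\,|\,\cF_{b-1}]\le2\bar U_b/k$ by \eqref{moments}.

\paragraph{Step 3: the gain in one round.}
Choose a probability vector $q$ with $F(nq)=F^*_n$, and put $x^\circ=(1-11/k)RQm\,q$. Since $RQm\ge(1-1/m)n$, \eqref{basic} gives $F(x^\circ)\ge(1-12/k)F^*_n$.

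Let $a^{(r)}$ be the allocation at the end of round $r$, with $a^{(0)}=0$, and let $v_b$ be the size of visit $b$. Fix $r$ and set
\[
g_j=m\,\partial_jW_r(a^{(r)})\ge0,\qquad e_j=\sum_b(\Delta_b-S_b)_+/v_b ,
\]
where the sum is over the visits to group $j$ in round $r$. The event that $b$ is the $i$th such visit belongs to $\cF_{b-1}$. Hence \eqref{noise} gives $\E e_j\le2H^3\sum_ii^{-2}\le4H^3$.

As $\psi_r'$ is nonincreasing, each of these visits has $\Delta_b\ge v_bg_j$. Every index of group $j$ in this round is therefore at least $g_j-e_j$. Once all groups have been visited, the largest index is at least $\sum_jq_j(g_j-e_j)$.

Call a visit \emph{followed} if its group is visited again in the same round. The index it produced was the largest at the time of that next visit. Thus every followed visit satisfies
\begin{equation}\label{followed}
\Delta_b\ge v_b\sum_jq_j(g_j-e_j)-(S_b-\Delta_b)_+ .
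\end{equation}
Suppose that group $j$ receives $i_j$ visits in the round. Then $\sum_ji_j^3\le3Q$. By H\"older's inequality, the visits that are not followed have total size $\sum_ji_j^2\le J^{1/3}(3Q)^{2/3}=3^{2/3}Q/k$. The unused size is less than $\max_j(i_j+1)^2\le4\sum_ji_j^2$. So the followed visits have total size between $(1-11/k)Q$ and $Q$. Sum \eqref{followed}, and use $\Delta_b\ge0$ for the other visits, to get
\begin{equation}\label{round}
W_r(a^{(r)})-W_r(a^{(r-1)})\ge R^{-1}\big\langle x^\circ,\nabla W_r(a^{(r)})\big\rangle-\mathcal E_r .
\end{equation}
Here $\mathcal E_r=Q\sum_jq_je_j+\sum_b(S_b-\Delta_b)_+$, the last sum being over round $r$. By \eqref{transfer} and \eqref{noise},
\begin{equation}\label{errors}
\E\sum_r\mathcal E_r\le6H^3RQ+(32/k)\,\E\varphi_\Pi .
\end{equation}

\paragraph{Step 4: passing between rounds.}
Put $\epsilon_r=3e^{-kt_r}\le3e^{-ks_r/2}$. Fix $r<R$ and a feature $l$, and write
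\[
u=\langle x^\circ,\sigma_l\rangle,\qquad v=\langle a^{(r)},\sigma_l\rangle/s_r,\qquad v'=vr/(r+1).
\]
The function $\chi(v)=\psi_r(v)-v\psi_r'(v)=\int_0^vyw_r(y)\,dy$ is nondecreasing, and the derivative of $s\mapsto s\psi_r(\Lambda/s)$ is $\chi(\Lambda/s)$. Therefore
\[
s_{r+1}\psi_r(v')-s_r\psi_r(v)\ge\chi(v')/R .
\]
By item 1 of Proposition \ref{weights},
\[
\chi(v)-\chi(v')\le\frac{v^2e^{-v/2}}{r+1}+\epsilon_r\min(1,v)\le(3/r+\epsilon_r)\min(1,v).
\]
By concavity and item 2,
\[
\chi(v)+u\psi_r'(v)\ge\psi_r(u)\ge1-e^{-u}-\epsilon_r\min(1,u).
\]
Finally, $\psi_{r+1}=\psi_r$ unless $r+1$ is a power of two. In that case $\psi_{r+1}(v')\ge\psi_r(v')-2\epsilon_r\min(1,v)$.

Combine these four estimates and sum over $l$. Both $x^\circ$ and $a^{(r)}/s_r$ have total at most $n$, so \eqref{basic} gives
\begin{equation}\label{between}
W_{r+1}(a^{(r)})-W_r(a^{(r)})+R^{-1}\big\langle x^\circ,\nabla W_r(a^{(r)})\big\rangle\ge R^{-1}F(x^\circ)-C\eta_rF^*_n ,
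\end{equation}
where $\eta_r=R^{-1}(\epsilon_r+1/r)+s_{r+1}\epsilon_r\mathbb{I}_{\{t_{r+1}\ne t_r\}}$. When the indicator is one, $t_r=s_{r+1}/2$. Comparison with $\int_0^\infty e^{-ks/2}ds$ then gives
\[
\sum_{r<R}\eta_r\le\frac6k+\frac{1+\log R}R+\frac{12}k\le\frac Ck .
\]
Add \eqref{round} and \eqref{between}, so that the gradient terms cancel, and sum over $r<R$. Since $W_1(0)=0$ and $W_R$ is nondecreasing,
\[
W_R(a_T)\ge W_R(a^{(R-1)})\ge(1-C/k)F^*_n-\sum_r\mathcal E_r .
\]
As $s_R=1$, we also have $F(a_T)\ge W_R(a_T)-2\epsilon_RF^*_n$. Now \eqref{transfer} and \eqref{errors} yield
\[
(e^\kappa+32/k)\,\E\varphi_\Pi\ge(1-C/k)F^*_n-6H^3k^5J .
\]
Since $6H^3k^5\le e^{Ck}$, the result follows. \qed

\subsection{Proof of Proposition \ref{fixedk} for the class $\cB_K$}
Given the set of retained features, let $\sigma'_{j,l}\le p_{j,l}$ be the probability that a customer of group $j$ has mark $Y_l$. By Poisson splitting, the virtual customers form a population in $\cI$ with rates $\sigma'_{j,l}$. Let $F'$ be its mean function. Averaging over the coins,
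\[
\E\sigma'_{j,l}\ge\gamma(1-\gamma)^{K-1}p_{j,l}\ge\gamma(1-1/k)p_{j,l}.
\]
Since $1-e^{-\theta u}\ge\theta(1-e^{-u})$ for $\theta\in[0,1]$, it follows that $\E F'(x)\ge\gamma(1-1/k)F(x)$ for every $x$. By the case already proved and \eqref{basic}, an uninterrupted virtual run finds on average at least $\gamma(1-C/k)F^*_n-Je^{Ck}$ distinct marks.

That run uses at most $N\sim\Poi(n_2)$ real customers. Stopping at $n_1$ loses on average at most
\[
\E(N-n_1)_+\le\frac{n_2}{4(n_1-n_2)}\le k
\]
marks. Let $X(\bM)$ count the retained features displayed within $\bM$, and let $\hat\bM$ be the real allocation before rounding. We have shown that
\[
\E X(\hat\bM)\ge\gamma(1-C/k)F^*_n-Je^{Ck}-k .
\]
Now condition instead on all the sets $Z^{(i)}_j$. For each fixed $\bM$, the variable $X(\bM)$ is $\mathrm{Binomial}(\varphi(\bM),\gamma)$. Item 1 of Proposition \ref{prophet}, with $\bar X=\gamma\varphi$ and $\delta=1/k$, gives
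\[
\E X(\hat\bM)\le(1+1/k)\gamma\,\E\varphi(\hat\bM^+)+5Jk^2 .
\]
The policy ends at $\hat\bM^+$, and $|\hat\bM^+|\le n$. Combine the last two displays, divide by $\gamma$ and enlarge $C_0$. \qed

\subsection{Proof of Theorem \ref{upper}}
Let $k_*$ be the largest candidate with $F^*_n\ge KJe^{4C_0k_*}$. By \eqref{foresight}, $D_n\le4F^*_n+5KJ$. If there is no such candidate, then $\min\{n,D_n/K\}/J$ is bounded by a universal constant, and the theorem is trivial for large $C$. Otherwise, maximality of $k_*$ and \eqref{foresight} with $\delta=1/k_*$ give
\[
\log\big(2+\min\{n,D_n/K\}/J\big)\le Ck_*,\qquad D_n\le(1+C/k_*)F^*_n .
\]
It therefore suffices to prove $F^*_n-\E\varphi_{\Pi^*}\le CF^*_n/k_*$.

Consider a candidate $k\le k_*$. Let $\varphi_k$ be the count in its pilot, and put $\tilde F=F^*_{\lfloor n/k\rfloor}\ge F^*_n/(2k)\ge KJe^{3C_0k}$. By Proposition \ref{fixedk}, and \eqref{foresight} with $\delta=1/k$,
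\[
\E(\tilde F-\varphi_k)_+=\tilde F-\E\varphi_k+\E(\varphi_k-\tilde F)_+\le C\tilde F/k .
\]
Rejection implies $\varphi_k\le\tilde F/2$. It thus has probability at most $2C/k$, which is at most $1/4$ if $k_1$ is large enough. This holds conditionally on all earlier runs.

Let $\hat k$ be the accepted candidate. Then $\Prob(\hat k=2^{-i}k_*)\le4^{-i}$ for $i\ge0$, and no candidate is accepted with probability at most $k_1/k_*$. For $k>k_*$, Markov's inequality gives $\Prob(\hat k=k)\le D_n/(KJe^{2C_0k})$. Applying Proposition \ref{fixedk} and \eqref{basic} to the final run,
\[
F^*_n-\E\varphi_{\Pi^*}\le\frac{k_1}{k_*}F^*_n+\sum_k\Prob(\hat k=k)\frac{CF^*_n}k+\sum_k\Prob(\hat k=k)KJe^{C_0k}.
\]
The first sum is at most $CF^*_nk_*^{-1}(1+\sum_{i\ge1}2^{-i})$. The second is at most
\[
KJe^{C_0k_*}+D_n\sum_{k>k_*}e^{-C_0k}\le CF^*_n/k_* .
\]
This completes the proof. \qed

\subsection{Results in Section 5 and proof of Theorem \ref{lower}}
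\paragraph{Proposition \ref{hard}.}
Let $\mathcal T$ be the Chebyshev polynomial $T_{k-1}$ rescaled to $[5,5k^2]$, and let $y_1,\ldots,y_k$ be the points of this interval where $\mathcal T=\pm1$. Lagrange interpolation gives numbers $\ell_i$ with $P(1)=\sum_i\ell_iP(y_i)$ for every polynomial $P$ of degree less than $k$. Both $\ell_i$ and $\mathcal T(y_i)$ alternate in sign. Hence
\[
\sum_i|\ell_i|=|\mathcal T(1)|\le|\mathcal T(0)|=T_{k-1}\Big(\frac{k^2+1}{k^2-1}\Big)\le\Big(\frac{k+1}{k-1}\Big)^{k-1}\le e^2 .
\]
The measures $\rho^+=\delta_1+\sum_i(-\ell_i)_+\delta_{y_i}$ and $\rho^-=\sum_i(\ell_i)_+\delta_{y_i}$ have equal moments of orders $0,\ldots,k-1$. Their common mass is at most $(1+e^2)/2<5$.

Let $\nu$ be the image of $y^{-1}\rho^+(dy)$ under $y\mapsto(2y,y)$, plus the image of $y^{-1}\rho^-(dy)$ under $y\mapsto(y,2y)$. Its mass is at most $1+e^2/5$, and both first moments equal three times the mass of $\rho^+$. This proves item 1. For item 2,
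\[
\partial_1f(1,0)-\partial_2f(1,0)=\int e^{-2y}\rho^+(dy)-\int e^{-y}\rho^-(dy)\ge e^{-2}-5e^{-5}>\tfrac1{10}.
\]
Also $f(1,0)-\partial_1f(1,0)=\int(1-e^{-u}-ue^{-u})\,\nu(du,dv)\ge1-3e^{-2}>1/2$, by the unit atom at $(2,1)$.

For item 3, a feature with parameter $y$ occurs a $\Poi(3\theta y)$ number of times. Given this number, the law of the times and groups depends only on which group has the doubled rate. The record can therefore be generated from the numbers of features of each of the two kinds that occur exactly $i$ times, $i\ge1$. These numbers are independent Poisson variables with means
\[
a_i^\pm=d\int e^{-3\theta y}\frac{(3\theta y)^i}{i!}\,y^{-1}\rho^\pm(dy).
\]
Interchanging the groups interchanges $a_i^+$ and $a_i^-$, so the total variation distance is at most $2\sum_i|a_i^+-a_i^-|$. Expand the exponential. All terms of degree less than $k$ in $y$ cancel, and so
\[
\sum_{i\ge1}|a_i^+-a_i^-|\le10d\sum_{q>k}\frac{(30\theta k^2)^q}{q!}\le10d\sum_{q>k}\Big(\frac{30e}{700}\Big)^q\le2de^{-2k},
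\]
where the last step uses $30e/700<e^{-2}$. \qed

\paragraph{Theorem \ref{lower}.}
It suffices to treat $\cI$ and $\cB_1$. For $\cB_K$, replace each species by $K$ features that always appear together.

Suppose $D\ge C_1$, where $C_1$ is a large universal constant. Set
\[
G=\min\{\lfloor J/2\rfloor,\lfloor D/C_1\rfloor\},\quad d=\frac D{30G},\quad m=\lfloor n/G\rfloor\ge15d,\quad k=\lceil\log d\rceil .
\]
Then $d\ge C_1/30$ is as large as we wish, and $k\le C\log(2+D/J)$. Form $G$ pairs of groups. Any remaining groups have no features and play no role.

\emph{The prior.} Independently for each pair, a fair coin declares one group good and the other bad. The pair receives its own features, generated as in Proposition \ref{hard}, with rate $u$ in the good group and $v$ in the bad one. We condition on the number of features at each atom of $\nu$ being within $d^{2/3}$ of its mean. By Chebyshev's inequality, the event excluded for a given pair has probability at most $3d^{-1/3}$.

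For the class $\cI$, customer $i$ of a group reports the occurrences in that group during $((i-1)/m,i/m]$. For $\cB_1$, add blank occurrences at rate $m-\bar cd\ge0$ in each group, and let the customers be the successive occurrences. The total rate in each group is then $m(1+O(d^{-1/4}))$. In both cases, for every population in the support of the prior and uniformly in $\bM$,
\begin{equation}\label{meanfield}
F(\bM)=d\sum_{g\in[G]}f(x^g)+O(Gd^{3/4}).
\end{equation}
Here $mx^g_1$ and $mx^g_2$ are the allocations to the good and bad groups of pair $g$. Giving $m$ customers to each good group shows that
\begin{equation}\label{best}
\max_{|\bM|\le n}\E\varphi(\bM)\ge Gd\,\big[f(1,0)-O(d^{-1/4})\big].
\end{equation}
Since $1/2\le f(1,0)\le3$, and there are at most $4Gd\le D$ features, item 1 follows.

\emph{The cost of finding the good group.} Put $M_0=\lfloor m/(1400k)\rfloor$ and $\tau=M_0/m\ge1/(2800k)$. The first $M_0$ customers of both groups in a pair are determined by the record up to time $2\tau$. For $\cB_1$ this holds except on an event of probability $O(1/M_0)$. By item 3 of Proposition \ref{hard}, the laws of these customers under the two outcomes of the coin differ in total variation by at most
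\[
4/d+6d^{-1/3}+O(1/M_0)\le1/2 .
\]
Which group of the pair, if either, first receives $M_0$ customers is determined by these data, the other pairs, and the randomization of the policy. The last two are independent of the pair. Hence the good group reaches $M_0$ customers before the bad one with probability at most $3/4$.

Let $f_1=\partial_1f(1,0)\le15$, and define $\Gamma(x)=f(1,0)+f_1(x_1+x_2-1)-f(x)$. By concavity and item 2 of Proposition \ref{hard}, $\Gamma(x)\ge x_2/10\ge0$. If $x_1,x_2<\tau$, then $\Gamma(x)\ge1/2-30\tau\ge\tau/10$. When the good group does not reach $M_0$ first, either $x^g_2\ge\tau$ or both coordinates are below $\tau$. Thus $\E\Gamma(x^g)\ge\tau/40$ at the final allocation. Since $\sum_g|x^g|\le n/m\le G(1+1/m)$,
\begin{equation}\label{deficit}
\E\sum_gf(x^g)\le G\,\big[f(1,0)+15/m-\tau/40\big].
\end{equation}

\emph{Conclusion.} Given the population, apply Proposition \ref{prophet} to the $2G$ active groups, with $\delta=d^{-1/4}$. This gives $\E\varphi_\Pi\le(1+\delta)\E F((\bM^\Pi)^+)+10Gd^{1/2}$. Both partial derivatives of $f$ are at most $15$, so rounding increases $\sum_gf(x^g)$ by at most $15\delta n/m\le30\delta G$. By \eqref{meanfield} and \eqref{deficit}, the prior mean of $\E\varphi_\Pi$ is at most
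\[
Gd\,\big[f(1,0)-\tau/40+O(d^{-1/4})\big].
\]
Some population in the support does no better than this mean. Since $\tau\ge1/(2800k)$, the terms $O(d^{-1/4})$ are negligible for large $d$. Comparison with \eqref{best} proves item 2. \qed

\subsection{Proof of Corollary \ref{cor}}
In $\cB_1$ we have $D_n\le n$, and $x\mapsto x/\log(2+x/J)$ is increasing. Item 1 follows from Theorem \ref{upper}, and from Theorem \ref{lower} with $D=n$. For item 2, equal allocation eventually finds any given feature of positive probability, so $D_n\to\infty$.

For item 3, let $\bar D$ be the prior mean of $D_n$, and put $y=\bar D/(KJ)$. We may assume $y\ge1$. Populations with $D_n\le KJ\sqrt y$ contribute at most $\bar D/\sqrt y$ to the mean loss. By Theorem \ref{upper}, the others contribute at most $C\bar D/\log(2+\min\{n/J,\sqrt y\})$. Both terms are at most $C\bar D/\log(2+\min\{n/J,y\})$. \qed

\end{document}
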